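\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\smi}{S^{-1}}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Factorizable quasi-Hopf algebras are unimodular. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulacu and Torrecillas proved that every finite dimensional factorizable quasi-Hopf algebra is unimodular. We give a short proof of their theorem, over an arbitrary field, based on the braid relation on three strands and one application of the pentagon axiom. It uses neither cointegrals nor Hopf bimodules, and not even the uniqueness of integrals. We also give a short proof that the Drinfeld double of a finite dimensional quasi-Hopf algebra is factorizable, and hence unimodular.
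\end{abstract}

\section{Introduction}

A quasi-triangular Hopf algebra $(H,R)$ is factorizable, in the sense of Reshetikhin and Semenov-Tian-Shansky \cite{rs}, when the tensor $R_{21}R$ is non-degenerate. Radford \cite{rad} showed that in finite dimension such an algebra is unimodular, that is, it contains a non-zero two-sided integral.

Bulacu and Torrecillas extended both the notion and the theorem to quasi-Hopf algebras \cite[Theorem 6.4]{bt}. They also showed that the Drinfeld double $D(H)$ is factorizable \cite[Proposition 2.3]{bt}, and concluded that it is unimodular \cite[Theorem 6.5]{bt}, as Hausser and Nill \cite{hn3} had conjectured. Their proof starts from the theory of cointegrals, which depends on the structure theorem for quasi-Hopf bimodules. It expresses the comodulus of $H$ through the Drinfeld element, once for $R$ and once for $R_{21}^{-1}$, and compares the results.

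Other proofs are known. Etingof, Nikshych and Ostrik \cite[Proposition 4.5]{eno} treated all factorizable finite tensor categories. Their final argument is brief, but it rests on Deligne's tensor product, on a categorical fundamental theorem for Hopf bimodules, and on a comparison of two definitions of the distinguished invertible object. To recover the quasi-Hopf statement one must also match two notions of factorizability, which amounts to \cite[Theorem 5.4]{bt}. In the ribbon case one can instead use the integrals of the coend Hopf algebra, see \cite{kl,sh}. For the double alone, Bulacu and Caenepeel \cite{bc2} constructed a two-sided integral explicitly, again by means of cointegrals.

The proof below needs none of these theories. The left integrals form a right ideal of $H$, so their linear dual $M$ is a left $H$-module. In Section 3 we show that the double braiding of $M$ with any module is the identity. The reason is that two endomorphisms of a projective module which agree on invariant vectors cannot be told apart by a map into $M$. We apply this to a double braiding, and insert the outcome into the two standard ways of writing the full twist on three strands. In Section 4 we deduce from the pentagon axiom that $H$ acts trivially on $M$ when $H$ is factorizable, and this is the theorem. Section 5 deals with the double. Sections 3 and 4 use only the definitions, the bijectivity of the antipode, and the fact that the finite dimensional $H$-modules form a braided category with left duals.

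Several ingredients are not new. The passage through the triviality of a double braiding is taken from \cite{bt}, where it appears as the identity $\mu(R^2r^1)R^1r^2=1$ for the modular character $\mu$, followed by the case $\chi=\mu$ of our Lemma \ref{lem:Q}. What we change is the way this identity is obtained. The projectivity argument in Lemma \ref{lem:proj} is standard, see \cite{eo}. Lemma \ref{lem:nak} is an elementary case of the duality given by the Nakayama functor, whose relevance to unimodularity is known from \cite{fss,ss}. Finally, part 1) of \cite[Theorem 6.4]{bt} records an auxiliary identity, which is the first step of the proof given there. We bypass that identity and do not reprove it. Nor do we use or reprove the description of $D(H)$ in \cite[Theorem 5.4]{bt}.

\section{Preliminaries}

\subsection{Quasi-Hopf algebras}

Let $k$ be any field and $(H,\Delta,\va,\Phi,S,\alpha,\beta)$ a finite dimensional quasi-Hopf algebra over $k$ in the sense of \cite{dr}. Its antipode is bijective \cite{bc1}, and we normalize $\va(\alpha)=\va(\beta)=1$. The notation is that of \cite{bt}. Thus, with sums omitted, $\Delta(h)=h_1\ot h_2$ and $\Delta(h_1)=h_{(1,1)}\ot h_{(1,2)}$. Copies of $\Phi$ are written $X^1\ot X^2\ot X^3$, or with the letters $Y$, $Z$, and $\Phi^{-1}=x^1\ot x^2\ot x^3$. We will compute with the pentagon axiom
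\begin{equation}\label{pent}
\begin{split}
&X^1Z^1\ot Y^1X^2_1Z^2\ot Y^2X^2_2Z^3\ot Y^3X^3\\
&\qquad =X^1Y^1_1\ot X^2Y^1_2\ot X^3_1Y^2\ot X^3_2Y^3
\end{split}
\end{equation}
and with the relations
\begin{gather}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{ant}\\
(\va\ot\id\ot\id)(\Phi)=(\id\ot\id\ot\va)(\Phi)=1\ot1.\label{norm}
\end{gather}
Following \cite{hn1,hn2}, put
\begin{equation}\label{qp}
\begin{split}
q_R&=q^1\ot q^2=Y^1\ot\smi(\alpha Y^3)Y^2,\\
p_L&=\tp^1\ot\tp^2=Z^2\smi(Z^1\beta)\ot Z^3.
\end{split}
\end{equation}
Let $f=f^1\ot f^2\in H\ot H$ be Drinfeld's twist \cite{dr}. Until Section 5 we only need to know that it is invertible.

The space of left integrals is
\[
I=\{t\in H\mid ht=\va(h)t\ \text{ for all } h\in H\}.
\]
We call $H$ unimodular if some non-zero $t\in I$ also satisfies $th=\va(h)t$ for all $h\in H$.

Let $\cC$ be the monoidal category of finite dimensional left $H$-modules, with unit object $k$. By Mac Lane's coherence theorem we may leave out the associativity and unit constraints when composing morphisms of $\cC$, and we write $1$ for identity morphisms. Each $V\in\cC$ has a left dual $V^*$, with action $(h\cdot v^*)(v)=v^*(S(h)\cdot v)$ and with morphisms
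\[
\ev_V:V^*\ot V\to k,\qquad \coev_V:k\to V\ot V^*
\]
satisfying the two zigzag identities. See \cite[Chapters XIV and XV]{ka}.

\subsection{Quasi-triangular and factorizable quasi-Hopf algebras}

A quasi-triangular structure on $H$ is an invertible $R=R^1\ot R^2=r^1\ot r^2$ in $H\ot H$ such that the maps $c_{V,W}(v\ot w)=R^2\cdot w\ot R^1\cdot v$ form a braiding of $\cC$. In particular,
\begin{equation}\label{qt}
R\Delta(h)=\Delta^{\rm op}(h)R\qquad\text{for all }h\in H.
\end{equation}
We set $J=J^1\ot J^2=R_{21}R=R^2r^1\ot R^1r^2$.

\begin{definition}[\cite{bt}]
Let $U=U^1\ot U^2=f^{-1}(S(q^2)\ot S(q^1))$. The pair $(H,R)$ is factorizable if the map $\cQ:H^*\to H$ given by
\begin{equation}\label{Q}
\cQ(\chi)=\chi\bigl(S(X^2_2\tp^2)f^1J^1U^1X^3\bigr)\,X^1S(X^2_1\tp^1)f^2J^2U^2
\end{equation}
is bijective.
\end{definition}

\subsection{The monodromy}

The monodromy $m_{V,W}=c_{W,V}c_{V,W}$ is the automorphism of $V\ot W$ given by the action of $J$. It is natural in $V$ and $W$, and $m_{V,k}=1$. For all $N,V,W\in\cC$ we have
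\begin{equation}\label{twist}
m_{N\ot V,W}\,(m_{N,V}\ot 1)=(1\ot m_{V,W})\,m_{N,V\ot W}.
\end{equation}
To see this, let $\sigma_1$ and $\sigma_2$ denote the braiding of the first two and of the last two factors of a triple tensor product. By the hexagon axioms, the two sides of (\ref{twist}) are
\[
\sigma_2\sigma_1(\sigma_1\sigma_2\sigma_1)\sigma_1\qquad\text{and}\qquad\sigma_2(\sigma_2\sigma_1\sigma_2)\sigma_2\sigma_1 .
\]
The braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ turns each of them into $(\sigma_2\sigma_1)^3$.

A module $V$ is transparent if $m_{V,W}=1$ for all $W\in\cC$. It suffices to check this for one faithful module $W$. In either form the condition says that $(\rho\ot\id)(J)=1\ot1$, where $\rho:H\to\mathrm{End}_k(V)$ is the action.

\section{Integrals and the monodromy}

In this Section $(H,R)$ is any finite dimensional quasi-triangular quasi-Hopf algebra, and $P$ is its left regular module. Since $I$ is a right ideal of $H$, the space
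\[
M=\Hom_k(I,k),\qquad (h\cdot d)(t)=d(th)\quad(h\in H,\ d\in M,\ t\in I),
\]
is an object of $\cC$. Our aim is to show that it is transparent.

\begin{lemma}\label{lem:proj}
The modules $P\ot N$ and $N\ot P$ are projective for every $N\in\cC$. Moreover, $I\neq0$.
\end{lemma}

\begin{proof}
By duality $\Hom_H(P\ot N,W)\cong\Hom_H(P,W\ot N^*)$, and the latter is exact in $W$. So $P\ot N$ is projective, and the braiding identifies it with $N\ot P$. In particular, $P\ot P^*$ embeds in some $P^n$. The image of $\coev_P(1)$ is a non-zero invariant vector of $P^n$, and its coordinates are left integrals.
\end{proof}

\begin{lemma}\label{lem:nak}
Let $\varphi,\psi$ be endomorphisms of a projective module $W\in\cC$. If $\varphi e=\psi e$ for every morphism $e:k\to W$, then $\pi\varphi=\pi\psi$ for every morphism $\pi:W\to M$.
\end{lemma}

\begin{proof}
Regard $W$ as a direct summand of $P^n$ and extend $\pi$ to $P^n$. Then there are $d_j\in M$ with $\pi(w)=\sum_jw_j\cdot d_j$ for all $w=(w_j)_j\in P^n$. For $t\in I$ this gives $\pi(w)(t)=\sum_jd_j(tw_j)$, so $\pi(w)(t)=0$ whenever $t\cdot w=0$.

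Now let $w\in W$ and $t\in I$. The vector $t\cdot w$ is invariant, so
\[
t\cdot(\varphi(w)-\psi(w))=\varphi(t\cdot w)-\psi(t\cdot w)=0.
\]
Hence $\pi(\varphi(w)-\psi(w))$ vanishes at every $t\in I$.
\end{proof}

On invariant vectors, the monodromy acts through a single tensor factor.

\begin{lemma}\label{lem:z}
There is an endomorphism $z$ of $P$ such that, for all $N\in\cC$:
\begin{itemize}
\item[i)] $m_{P,N}\,e=(z\ot1)e$ for every morphism $e:k\to P\ot N$;
\item[ii)] $m_{N,P}\,e=(1\ot z)e$ for every morphism $e:k\to N\ot P$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality there is a unique $z$ with $m_{P,P^*}\coev_P=(z\ot1)\coev_P$. Again by duality, each $e:k\to P\ot N$ equals $(1\ot\varphi)\coev_P$ for some $\varphi:P^*\to N$. So i) follows from the naturality of $m$. For ii), apply i) to $c_{N,P}\,e$:
\[
c_{N,P}\,m_{N,P}\,e=m_{P,N}\,c_{N,P}\,e=(z\ot1)\,c_{N,P}\,e=c_{N,P}\,(1\ot z)e.\qedhere
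\]
\end{proof}

\begin{proposition}\label{pr:transp}
The module $M$ is transparent.
\end{proposition}

\begin{proof}
Put
\[
N=M\ot P^*,\qquad \pi=1\ot\ev_P:N\ot P\to M,\qquad e=m_{P,P^*}^{-1}\,\coev_P .
\]
The module $N\ot P$ is projective, so Lemma \ref{lem:z} ii) and Lemma \ref{lem:nak} give
\begin{equation}\label{a}
\pi\,m_{N,P}=\pi\,(1\ot z).
\end{equation}
Lemma \ref{lem:z} i) gives
\begin{equation}\label{b}
(z\ot1)e=m_{P,P^*}\,e=\coev_P ,
\end{equation}
and the zigzag identity says that $(\pi\ot1)(1\ot\coev_P)=1_N$. Therefore
\begin{align*}
m_{M,P^*}&=m_{M,P^*}\,(\pi\ot1)(1\ot z\ot1)(1\ot e)&&\text{by (\ref{b}) and the zigzag}\\
&=m_{M,P^*}\,(\pi\ot1)(m_{N,P}\ot1)(1\ot e)&&\text{by (\ref{a})}\\
&=(\pi\ot1)\,m_{N\ot P,P^*}\,(m_{N,P}\ot1)(1\ot e)&&\text{by naturality}\\
&=(\pi\ot1)(1\ot m_{P,P^*})\,m_{N,P\ot P^*}\,(1\ot e)&&\text{by (\ref{twist})}\\
&=(\pi\ot1)(1\ot m_{P,P^*})(1\ot e)&&\text{by naturality and $m_{N,k}=1$}\\
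&=1_N&&\text{by (\ref{b}) and the zigzag.}
\end{align*}
Since $S$ is injective, $P^*$ is faithful. Hence $M$ is transparent.
\end{proof}

\section{Unimodularity in the factorizable case}

It remains to see how $\cQ$ detects transparent modules. A matrix coefficient of $V\in\cC$ is a functional on $H$ of the form $h\mapsto v^*(h\cdot v)$, with $v\in V$ and $v^*\in V^*$.

\begin{lemma}\label{lem:Q}
If $\chi$ is a matrix coefficient of a transparent module, then $\cQ(\chi)=\chi(\alpha)\beta$.
\end{lemma}

\begin{proof}
Transparency gives $\chi(aJ^1b)J^2=\chi(ab)1$ for all $a,b\in H$, so $J$ may be erased from (\ref{Q}). Since $fU=S(q^2)\ot S(q^1)$, we get
\begin{align*}
\cQ(\chi)&=\chi\bigl(S(q^2X^2_2\tp^2)X^3\bigr)\,X^1S(q^1X^2_1\tp^1)\\
&=\chi\bigl(S(Y^2X^2_2Z^3)\alpha Y^3X^3\bigr)\,X^1Z^1\beta S(Y^1X^2_1Z^2)&&\text{by (\ref{qp})}\\
&=\chi\bigl(S(X^3_1Y^2)\alpha X^3_2Y^3\bigr)\,X^1Y^1_1\beta S(X^2Y^1_2)&&\text{by (\ref{pent})}\\
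&=\chi(\alpha)\beta&&\text{by (\ref{ant}), (\ref{norm}).}\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:main}
Every finite dimensional factorizable quasi-Hopf algebra is unimodular.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:proj} there is a non-zero $t\in I$. For any $d\in M$, the functional $\chi(h)=d(th)$ is a matrix coefficient of $M$, which is transparent by Proposition \ref{pr:transp}. The counit $\va$ is a matrix coefficient of the transparent module $k$. So Lemma \ref{lem:Q} yields
\[
\cQ(\chi)=\chi(\alpha)\beta=\cQ(\chi(\alpha)\va).
\]
As $\cQ$ is injective, $\chi$ is a multiple of $\va$, and so $\chi=\chi(1)\va$. This means that $d(th)=\va(h)d(t)$. Since $d$ is arbitrary, $th=\va(h)t$ for all $h\in H$.
\end{proof}

\section{The Drinfeld double}

To apply Theorem \ref{th:main} to the double we need a few more standard formulas. Let
\[
p_R=p^1\ot p^2=x^1\ot x^2\beta S(x^3),\qquad q_L=\tq^1\ot\tq^2=S(x^1)\alpha x^2\ot x^3 .
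\]
By \cite{hn1,hn2}, for all $h\in H$,
\begin{gather}
\Delta(q^1)p_R(1\ot S(q^2))=1\ot1,\label{pqr}\\
\Delta(\tq^2)p_L(\smi(\tq^1)\ot1)=1\ot1,\qquad\Delta(h_2)p_L(\smi(h_1)\ot1)=p_L(1\ot h).\label{pql}
\end{gather}
A quasi-triangular structure satisfies $f_{21}Rf^{-1}=(S\ot S)(R)$, see \cite{hn2,bn}. Hence $fJf^{-1}=S(J^2)\ot S(J^1)$. As observed in \cite{bt}, substituting this into (\ref{Q}) gives $\cQ(\chi)=\chi(S(K^2))S(K^1)$, where
\begin{equation}\label{K}
K^1\ot K^2=q^1J^1X^2_1\tp^1\smi(X^1)\ot\smi(X^3)q^2J^2X^2_2\tp^2 .
\end{equation}

Now let $H$ be an arbitrary finite dimensional quasi-Hopf algebra, with dual bases $\{e_i\}$ of $H$ and $\{e^i\}$ of $H^*$. We use the double of Hausser and Nill \cite{hn1,hn2}, in the presentation of \cite{bt}. It is a quasi-triangular quasi-Hopf algebra $D(H)$ on the vector space $H^*\ot H$, whose elements are written $\chi\Join h$. It contains $H$ as a quasi-Hopf subalgebra via $h\mapsto\va\Join h$, so $\Phi$, $q_R$ and $p_L$ are the same for $H$ and $D(H)$. For $a,h\in H$ we have
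\begin{equation}\label{mult}
(\chi\Join h)a=\chi\Join ha,\qquad
a(\chi\Join h)=\bigl(a_{(1,1)}\rightharpoonup\chi\leftharpoonup\smi(a_2)\bigr)\Join a_{(1,2)}h,
\end{equation}
where $(a\rightharpoonup\chi\leftharpoonup b)(h)=\chi(bha)$. The $R$-matrix is
\[
\cR=\cR^1\ot\cR^2=\sum_i\smi(p^2)e_ip^1_1\ot(e^i\Join p^1_2)\ \in\ H\ot D(H).
\]

\begin{proposition}\label{pr:double}
The quasi-Hopf algebra $D(H)$ is factorizable.
\end{proposition}

\begin{proof}
We have $\sum_ie_i\ot(a\rightharpoonup e^i\leftharpoonup b)=\sum_ibe_ia\ot e^i$. So (\ref{mult}) and (\ref{pqr}) give
\begin{equation}\label{can}
\begin{split}
(q^2\ot q^1)\cR&=\sum_i\smi\bigl(q^1_2p^2S(q^2)\bigr)\,e_i\,(q^1_1p^1)_1\ot\bigl(e^i\Join(q^1_1p^1)_2\bigr)\\
&=\sum_ie_i\ot(e^i\Join1).
\end{split}
\end{equation}
It follows that $q_R\cR_{21}\cR=\sum_i(e^i\Join\cR^1)\ot e_i\cR^2$. By (\ref{qt}), the tensor (\ref{K}) of $D(H)$ is therefore
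\[
K^1\ot K^2=\sum_i\bigl(e^i\Join X^2_2\cR^1\tp^1\smi(X^1)\bigr)\ot\smi(X^3)\,e_i\,X^2_1\cR^2\tp^2 .
\]
The antipode of $D(H)$ is bijective and $D(H)$ is finite dimensional. So it suffices to prove that a functional $\xi$ on $D(H)$ with $\xi(K^2)K^1=0$ is zero. For such a $\xi$ and all $h\in H$,
\[
\xi\bigl(\smi(X^3)\,h\,X^2_1\cR^2\tp^2\bigr)\,X^2_2\cR^1\tp^1\smi(X^1)=0 .
\]
Replace $h$ by $\smi(x^3)hx^2_1$, multiply by $x^2_2$ on the left and by $\smi(x^1)$ on the right, and sum. Then $\Phi^{-1}$ cancels $\Phi$, and we are left with
\[
\xi(h\cR^2\tp^2)\,\cR^1\tp^1=0\qquad\text{for all }h\in H.
\]
Thus $\id\ot\xi$ vanishes on $(H\ot H)\,\cR\,p_L\,(H\ot1)$. By (\ref{qt}), it also vanishes on
\[
(H\ot H)\,\cR\,\Delta(H)\,p_L\,(H\ot1).
\]
Now (\ref{pql}) shows that $1\ot a=\Delta(\tq^2a_2)\,p_L\,(\smi(\tq^1a_1)\ot1)$ for every $a\in H$. Hence $\id\ot\xi$ vanishes on $(q^2\ot q^1)\cR(1\ot a)$, which equals $\sum_ie_i\ot(e^i\Join a)$ by (\ref{can}). So $\xi(e^i\Join a)=0$ for all $i$ and $a$, and $\xi=0$.
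\end{proof}

\begin{theorem}
The Drinfeld double of every finite dimensional quasi-Hopf algebra is unimodular.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:double}, Theorem \ref{th:main} applies to $D(H)$.
\end{proof}

\end{document}
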